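\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\Irr{{\rm Irr}}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On Camina pairs with a central kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
A finite group $G$ and a normal subgroup $1 < N < G$ form a Camina pair if
each coset $xN \neq N$ lies in a single conjugacy class of $G$. We prove that
$|Z(G)|^2 \leq |G:Z(G)|$ whenever $(G,Z(G))$ is a Camina pair, and that
equality forces $G$ to have nilpotency class at most $3$. This answers a
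question of Lewis from 2012. We deduce the result from a sharp upper bound for
the number of irreducible characters of degree $|G:Z|^{1/2}$, where $Z$ is a
central subgroup of an arbitrary finite group $G$. We also give applications to
the total degree, to general Camina pairs and to Schur multipliers.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $N$ be a normal subgroup of a finite group $G$ with $1 < N < G$. Then
$(G,N)$ is called a Camina pair if every $x \in G \setminus N$ is conjugate to
all elements of $xN$ (cf.~\cite{Camina}). Frobenius groups with their kernels
and extraspecial groups with their centres are the basic examples. We are
concerned with the case where $N = Z$ is central. Then $Z = Z(G)$, and $G$ is a
$p$-group for some prime $p$. If $G$ has nilpotency class $2$ then, by results
of Beisiegel \cite{Beisiegel} and Macdonald \cite{Macdonald},
\begin{equation}\label{eq:main}
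 |Z|^2 \leq |G:Z|.
\end{equation}
The standard proof applies Chevalley's theorem to a Pfaffian.

In \cite{Lewis12}, Lewis raised the question whether \eqref{eq:main} holds
without any assumption on the class. He proved that $|Z| < |G:Z|^{3/4}$ in
general, and that \eqref{eq:main} holds when $G/Z$ does not have exponent $p$.
He also discussed how one might construct a counterexample. In \cite{Lewis14} he
proved an inequality of the same form for the Sylow subgroups of Gagola groups.
This was a main step in the solution of Snyder's problem on groups with a
character of large degree (cf.~\cite{Snyder,HLSF}). As far as we know, $3/4$ has
remained the best exponent for general $G$. We will prove \eqref{eq:main} for
all Camina pairs with a central kernel (Theorem~\ref{thm:camina}).

This question is related to the work of Breuer, H\'ethelyi, K\"ulshammer and Sz\H{o}ke
\cite{BHKS} on the total degree $T(G)$, the sum of the irreducible character
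degrees of $G$. They split $T(G)$ into contributions from the characters $\phi$
of a normal subgroup, and they bound each contribution by means of the
associated projective representations. For a central subgroup $Z$, this gives
\begin{equation}\label{eq:total}
 T(G) \geq T(G/Z) + (|Z|-1)\,|G:Z|^{1/2}
\end{equation}
(see \cite[Propositions~4.1 and~4.5]{BHKS}). The Camina pairs $(G,Z)$ are exactly
the cases of equality. We treat $\phi$ as a variable,
and ask for how many $\phi$ the contribution can be minimal. In
Section~\ref{sect:central} we express this condition in terms of commutators.

For a $p$-group $G$ the argument then has two parts. In
Section~\ref{sect:long} we treat the case where the lower exponent-$p$ central
series of $G/Z$ has length at least $3$. Here a single element of $G$ accounts
for enough non-minimal contributions (Proposition~\ref{prop:long}). In
Section~\ref{sect:short} we treat the case where $G/Z$ has class at most $2$.
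Here the non-minimal contributions come from the zeros of a Pfaffian
(Proposition~\ref{prop:short}).

In Section~\ref{sect:count} we combine these results into a bound which holds
for all finite groups (Theorem~\ref{thm:count}), and we sharpen
\eqref{eq:total} for $p$-groups with a large centre. Section~\ref{sect:camina}
contains the answer to the question of Lewis, the extremal examples and further
consequences.

All groups are finite, and all characters are complex. We write $\Irr(G)$ for
the set of irreducible characters of $G$ and $k(G)$ for its size. If $\phi$ is an
irreducible character of a normal subgroup, then $\Irr(G|\phi)$ consists of the
$\chi \in \Irr(G)$ lying over $\phi$, and $T(G|\phi)$ is the sum of their degrees.
The $p$-part of a positive integer $m$ is $m_p$. Our conventions for commutators
are $[x,y] = x^{-1}y^{-1}xy$ and $[x,y,z] = [[x,y],z]$, so that
\begin{equation}\label{eq:comm}
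 [xy,z] = [x,z]\,[x,z,y]\,[y,z] \quad\mbox{and}\quad [x,yz] = [x,z]\,[x,y]^z.
\end{equation}


\section{Central subgroups and the total degree}\label{sect:central}

In this section $Z$ is a central subgroup of a group $G$. The facts collected
here are essentially known. We include the short proofs.

\begin{lem}\label{lem:ramified}
Let $\phi \in \Irr(Z)$. Then $\sum_{\chi \in \Irr(G|\phi)} \chi(1)^2 = |G:Z|$ and
$T(G|\phi) \geq |G:Z|^{1/2}$. Moreover, the following are equivalent:
\begin{enumerate}
 \item[(a)] $T(G|\phi) = |G:Z|^{1/2}$;
 \item[(b)] $|\Irr(G|\phi)| = 1$;
 \item[(c)] some $\chi \in \Irr(G|\phi)$ satisfies $\chi(1)^2 = |G:Z|$;
 \item[(d)] every $\chi \in \Irr(G|\phi)$ vanishes on $G \setminus Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Frobenius reciprocity, $\phi^G = \sum_{\chi \in \Irr(G|\phi)} \chi(1)\chi$.
Comparing degrees gives the first formula. The inequality and the equivalence of
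(a), (b) and (c) follow from it. Since $\phi^G$ vanishes outside $Z$, (b) implies
(d). If (d) holds then $1 = [\chi,\chi] = \chi(1)^2|Z|/|G|$ for
$\chi \in \Irr(G|\phi)$, and we get (c).
\end{proof}

A character $\phi$ with these properties is called \emph{fully ramified} in $G$.
We denote by $\nu(G,Z)$ the number of $\phi \in \Irr(Z)$ which are \emph{not}
fully ramified in $G$. If $Z < G$ then $1_Z$ is one of them.

For $x \in G$, we set
\[
 D(x) := \{g \in G : [x,g] \in Z\} \quad\mbox{and}\quad
 K(x) := \{[x,g] : g \in D(x)\}.
\]
Thus $D(x)/Z$ is the centralizer of $xZ$ in $G/Z$. By \eqref{eq:comm}, the map
$g \mapsto [x,g]$ is a homomorphism from $D(x)$ to $Z$ with kernel $C_G(x)$. In
particular, $K(x)$ is a subgroup of $Z$ of order $|D(x):C_G(x)|$. We also have
\begin{equation}\label{eq:power}
 [x^j,g] = [x,g]^j = [x,g^j] \quad \mbox{for all } g \in D(x)
 \mbox{ and all integers } j.
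\end{equation}
The following criterion goes back to Gallagher \cite{Gallagher}.

\begin{lem}\label{lem:criterion}
A character $\phi \in \Irr(Z)$ is fully ramified in $G$ if and only if it is
nontrivial on $K(x)$ for every $x \in G \setminus Z$. In particular,
$\nu(G,Z) \geq |Z:K(x)|$ for every $x \in G \setminus Z$.
\end{lem}

\begin{proof}
The conjugates of $x$ in $xZ$ are the elements of $xK(x)$. So the orthogonality
relations give
\[
 \sum_{\chi \in \Irr(G|\phi)} |\chi(x)|^2
 = \frac{1}{|Z|} \sum_{z \in Z} \overline{\phi(z)}
   \sum_{\chi \in \Irr(G)} \chi(xz)\overline{\chi(x)}
 = \frac{|C_G(x)|}{|Z|} \sum_{z \in K(x)} \overline{\phi(z)}.
\]
The right hand side is zero if and only if $\phi$ is nontrivial on $K(x)$. Now
use Lemma~\ref{lem:ramified}~(d).
\end{proof}

We can now identify the cases of equality in \eqref{eq:total}.

\begin{prop}\label{prop:equality}
Suppose that $1 < Z < G$. Then \eqref{eq:total} holds, and the following are
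equivalent:
\begin{enumerate}
 \item[(a)] equality holds in \eqref{eq:total};
 \item[(b)] $\nu(G,Z) = 1$;
 \item[(c)] $K(x) = Z$ for every $x \in G \setminus Z$;
 \item[(d)] $(G,Z)$ is a Camina pair.
\end{enumerate}
In this case $G$ is a $p$-group for some prime $p$, and $Z = Z(G)$ is elementary
abelian.
\end{prop}

\begin{proof}
We have $T(G) = T(G/Z) + \sum_{\phi \neq 1_Z} T(G|\phi)$. Hence
Lemma~\ref{lem:ramified} gives \eqref{eq:total} and the equivalence of (a) and
(b). By Lemma~\ref{lem:criterion}, (b) is equivalent to (c), and (c) is a
restatement of (d).

Suppose that (c) holds. Then no $x \in G \setminus Z$ is central. Let $p$ be a
prime divisor of $|G:Z|$, and let $xZ$ have order $p$. By \eqref{eq:power}, the
group $Z = K(x)$ has exponent $p$. Since $Z > 1$, there is only one such prime.
\end{proof}

The last lemma of this section is due to DeMeyer and Janusz \cite{DJ}.

\begin{lem}\label{lem:sylow}
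Let $H/Z$ be a Sylow $p$-subgroup of $G/Z$. If $\phi \in \Irr(Z)$ is fully
ramified in $G$ then it is fully ramified in $H$.
\end{lem}

\begin{proof}
Let $\Irr(G|\phi) = \{\chi\}$ and $\psi \in \Irr(H|\phi)$. Then $\psi^G$ is a
multiple of $\chi$, so $\chi(1)$ divides $|G:H|\,\psi(1)$. Hence
$\psi(1)^2 \geq \chi(1)_p^2 = |H:Z|$, and Lemma~\ref{lem:ramified} applies.
\end{proof}


\section{Elements with few central commutators}\label{sect:long}

In this section $G$ is a $p$-group, and $Z$ is a proper subgroup of $G$ contained
in $Z(G)$. In view of Lemma~\ref{lem:criterion}, we look for an element
$w \notin Z$ with $|K(w)|^2 < |G:Z|$. We begin with an easy case. For Camina
pairs it amounts to the result of Lewis \cite{Lewis12} on the exponent of $G/Z$.

\begin{lem}\label{lem:exponent}
Suppose that $Z$ is elementary abelian, and let $x \in G$ with $x^p \notin Z$.
Then $|K(x)| \cdot |K(x^p)| \leq |G:Z|/p^2$.
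\end{lem}

\begin{proof}
By \eqref{eq:power} we have $D(x) \subseteq C_G(x^p)$, so that
$|K(x^p)| \leq |G:D(x)|$. Since $C_G(x)$ contains $\langle x \rangle Z$, we also
have $|K(x)| \leq |D(x):Z|/p^2$.
\end{proof}

Now we define $P_1 := G$ and $P_{i+1} := [P_i,G]\,P_i^p\,Z$ for $i \geq 1$. The
groups $P_i/Z$ form the lower exponent-$p$ central series of $G/Z$. The largest
$c$ with $P_c > Z$ is called the \emph{$p$-class} of $G/Z$. It is an upper bound
for the nilpotency class of $G/Z$. The next result needs no hypothesis on the
exponent of $Z$.

\begin{prop}\label{prop:long}
Suppose that $G/Z$ has $p$-class $c \geq 3$. Then there is
$w \in G \setminus Z$ such that $|K(w)|^2 \leq |G:Z|/p$.
\end{prop}

\begin{proof}
We set $F := P_2 = G'G^pZ$ and $E := P_c$. Then $E/Z$ is an elementary abelian
central subgroup of $G/Z$. We will find $w \in E \setminus Z$ such that
\[
 |K(w)| \leq |G:F| \quad\mbox{and}\quad |K(w)| \leq |F:Z|/p.
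\]
The result follows by multiplying these inequalities.

\textbf{Step 1:} We show that $[E,F] = 1$, and that the first inequality holds
for every $w \in E$.

Indeed, we have $D(w) = G$ and $w^p \in Z$. By \eqref{eq:power}, the image $K(w)$
of the homomorphism $g \mapsto [w,g]$ is elementary abelian. So its kernel
contains $F$.

\textbf{Step 2:} We choose $w$.

By the definition of $P_c$, there are $y \in P_{c-1}$ and $x \in G$ such that one
of the elements $y^p$ and $[y,x]$ lies in $E \setminus Z$. We call this element
$w$. Then $y \notin E$. Moreover, $y \in F$ since $c \geq 3$.

The map $g \mapsto [y,g]Z$ is a homomorphism from $G$ to the elementary abelian
group $E/Z$, and its kernel is $D(y)$. Hence
\begin{equation}\label{eq:D}
 F \subseteq D(y) \quad\mbox{and}\quad |G:D(y)| \leq |E:Z|.
\end{equation}
Thus $u \mapsto [y,u]$ is a homomorphism from $F$ to $Z$. Let $L$ be its image.
Its kernel contains $y$. Since $y \in F$, it also contains $E$, by Step~1. As
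$y \notin E$, we obtain
\begin{equation}\label{eq:L}
 |L| \leq |F:E|/p.
\end{equation}

\textbf{Step 3:} We show that $[w,g] \in L$ for every $g \in D(y)$.

If $w = y^p$ then \eqref{eq:power} gives $[w,g] = [y,g^p]$. This lies in $L$ since
$g^p \in F$.

Now let $w = [y,x]$, and set $u := [x,g] \in F$. Then $y^g \in yZ$ and $x^g = xu$.
Moreover, $u$ centralizes $w$, by Step~1. Using \eqref{eq:comm} we get
\[
 w^g = [y^g,x^g] = [y,xu] = [y,u]\,w^u = [y,u]\,w.
\]
Since $[y,u]$ is central, we conclude that $[w,g] = [y,u] \in L$.

\textbf{Step 4:} The homomorphism $g \mapsto [w,g]$ maps $G$ onto $K(w)$, and it
maps $D(y)$ into $L$. So \eqref{eq:D} and \eqref{eq:L} yield
\[
 |K(w)| \leq |G:D(y)| \cdot |L| \leq |E:Z| \cdot |F:E|/p = |F:Z|/p. \qedhere
\]
\end{proof}


\section{Quotients of class at most two}\label{sect:short}

When $G/Z$ has small class, a single element need not suffice. For example, if
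$G$ is the Schur cover of an elementary abelian group of order $p^r$ and
$Z = G'$, then $|K(x)| = p^{r-1}$ for all $x \notin Z$. Instead we use the
following theorem of Warning \cite{Warning} (cf.~\cite[Theorem~6.11]{LN}):
\emph{if a polynomial in $s$ variables over $\F_p$ has degree $e < s$ and has a
zero in $\F_p^s$, then it has at least $p^{s-e}$ zeros in $\F_p^s$.}

Let $M$ and $Y$ be abelian groups, written additively. Let
$\beta \colon M \times M \to Y$ be biadditive and alternating, so that
$\beta(u,u) = 0$ for all $u$. We call $\psi \in \Irr(Y)$ \emph{singular} if there
is $0 \neq u \in M$ such that $\psi(\beta(u,v)) = 1$ for all $v \in M$. The next
lemma is a counting version of the Pfaffian argument for groups of class $2$
(cf.~\cite{Beisiegel,Macdonald}).

\begin{lem}\label{lem:pfaffian}
If $M$ is a nontrivial $p$-group then at least $|Y|/|M|^{1/2}$ characters of $Y$
are singular.
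\end{lem}

\begin{proof}
Let $p^k$ be the exponent of $M$, and set $M_0 := \{u \in M : p^{k-1}u = 0\}$.
Then $V := M/M_0$ is a vector space over $\F_p$ of some dimension $r \geq 1$, and
$p^r \leq |M|$. The formula
\[
 \beta_0(u + M_0, v + M_0) := \beta(p^{k-1}u,v) = \beta(u,p^{k-1}v)
\]
defines an alternating bilinear map from $V \times V$ to
$Y_0 := \{y \in Y : py = 0\}$. We identify $\Irr(Y_0)$ with the dual space of
$Y_0$, say with $\F_p^s$.

For $\lambda \in \Irr(Y_0)$, consider the alternating form $\lambda \circ \beta_0$
on $V$. If $u + M_0$ is a nonzero vector in its radical, then $p^{k-1}u \neq 0$
shows that every extension of $\lambda$ to $Y$ is singular. Each $\lambda$ has
$|Y:Y_0|$ extensions. So it suffices to show that $\lambda \circ \beta_0$ is
degenerate for at least $p^{s-r/2}$ values of $\lambda$.

If $r$ is odd then the form is always degenerate. Let $r$ be even. The entries of
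the Gram matrix of $\lambda \circ \beta_0$, in a fixed basis, are linear in
$\lambda$. Hence its Pfaffian is a polynomial in $\lambda$ of degree at most $r/2$
which vanishes at $0$. If $s \leq r/2$ then this one zero is enough. Otherwise we
apply Warning's theorem.
\end{proof}

In order to apply the lemma, we have to make the commutator map biadditive. We
use the addition introduced by Baer \cite{Baer}, and a correction term suggested
by the inverse Baker--Campbell--Hausdorff formula. No division by $3$ occurs, so
the prime $3$ is allowed although $G$ may have class $3$.

\begin{lem}\label{lem:baer}
Let $Z$ be a central subgroup of a $p$-group $G$. Suppose that $G/Z$ is abelian,
or that $p$ is odd and $G/Z$ has class $2$. Then $Y := G'Z$ is abelian. Moreover,
there are an abelian group $M$ with underlying set $G/Z$ and zero element $Z$,
and an alternating biadditive map $\beta \colon M \times M \to Y$, such that
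\begin{equation}\label{eq:agree}
 \beta(uZ,vZ) = [u,v] \quad\mbox{whenever } [u,v] \in Z.
\end{equation}
\end{lem}

\begin{proof}
If $G/Z$ is abelian, we take $M := G/Z$ and the commutator map. So let $p$ be
odd. Then every element of $G$ has a unique square root. Since $G$ has class at
most $3$, the group $Y$ is abelian. By Baer's theorem
(cf.~\cite[Lemma~4.37]{IsaacsGT}), the operation
\[
 u \oplus u' := uu'\,[u,u']^{-1/2}
\]
induces on the set $G/Z$ the structure of an abelian group $M$ with zero
element $Z$.

We write $Y$ additively and set $t(u,v,x) := [u,v,x] \in Z$. As $G$ has class at
most $3$, the map $t$ is a homomorphism in each argument, and it vanishes if one
argument lies in $Y$. Furthermore, we have $t(v,u,x) = -t(u,v,x)$, and the
Hall--Witt identity gives
\begin{equation}\label{eq:jacobi}
 t(u,v,x) + t(v,x,u) + t(x,u,v) = 0.
\end{equation}
Now we define
\[
 \beta(u,v) := [u,v] - \tfrac12\, t(u,v,u) - \tfrac12\, t(u,v,v).
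\]
This depends only on $uZ$ and $vZ$, and it satisfies \eqref{eq:agree}. Also,
$\beta(u,u) = 0$ and $\beta(v,u) = -\beta(u,v)$. It remains to check additivity in
the first argument. By \eqref{eq:comm} we have
\[
 [u \oplus u',v] = [u,v] + [u',v] + t(u,v,u') - \tfrac12\, t(u,u',v).
\]
Therefore
\begin{align*}
 &\beta(u \oplus u',v) - \beta(u,v) - \beta(u',v) \\
 &\qquad = t(u,v,u') - \tfrac12\, t(u,u',v)
          - \tfrac12\, t(u,v,u') - \tfrac12\, t(u',v,u) \\
 &\qquad = -\tfrac12 \bigl( t(v,u,u') + t(u,u',v) + t(u',v,u) \bigr),
\end{align*}
and this is $0$ by \eqref{eq:jacobi}.
\end{proof}

\begin{prop}\label{prop:short}
Let $G$ and $Z$ be as in Lemma~\ref{lem:baer}, with $Z < G$. Then
$\nu(G,Z) \geq |Z|/|G:Z|^{1/2}$.
\end{prop}

\begin{proof}
Take $Y$, $M$ and $\beta$ from Lemma~\ref{lem:baer}, and let $\psi \in \Irr(Y)$ be
singular. Then there is $u \in G \setminus Z$ with $\psi(\beta(uZ,vZ)) = 1$ for all
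$v \in G$. For $v \in D(u)$ this says that $\psi([u,v]) = 1$, by \eqref{eq:agree}.
So $\psi$ is trivial on $K(u)$. By Lemma~\ref{lem:criterion}, its restriction to
$Z$ is not fully ramified in $G$.

Each character of $Z$ has $|Y:Z|$ extensions to $Y$. Thus
Lemma~\ref{lem:pfaffian} gives $\nu(G,Z) \cdot |Y:Z| \geq |Y|/|G:Z|^{1/2}$.
\end{proof}


\section{The number of fully ramified characters}\label{sect:count}

We first put the results of the last two sections together.

\begin{prop}\label{prop:pgroup}
Let $Z$ be a central subgroup of a $p$-group $G$ with $Z < G$. If $p = 2$, suppose
that $Z$ is elementary abelian. Then
\[
 \nu(G,Z) \geq |Z|/|G:Z|^{1/2}.
\]
\end{prop}

\begin{proof}
If $G/Z$ has $p$-class at least $3$, the claim follows from
Proposition~\ref{prop:long} and Lemma~\ref{lem:criterion}. So we may assume that
$G/Z$ has nilpotency class at most $2$. If $p$ is odd or $G/Z$ is abelian then
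Proposition~\ref{prop:short} applies.

In the remaining case, $G/Z$ is a nonabelian $2$-group. Hence there is $x \in G$
with $x^2 \notin Z$. By Lemma~\ref{lem:exponent}, one of $K(x)$ and $K(x^2)$ has
order less than $|G:Z|^{1/2}$. We finish by Lemma~\ref{lem:criterion}.
\end{proof}

If $Z$ is central in $G$, then $|G:Z|^{1/2}$ is an upper bound for the degrees of
the irreducible characters of $G$. The following theorem says how often this
bound can be attained.

\begin{thm}\label{thm:count}
Let $Z$ be a central subgroup of a finite group $G$. Let $\pi$ be the set of prime
divisors of $|G:Z|$, with $2$ omitted if $Z$ contains an element of order $4$. Then
the number of $\chi \in \Irr(G)$ with $\chi(1)^2 = |G:Z|$ is at most
\[
 |Z| \prod_{p \in \pi} \Bigl( 1 - |G:Z|_p^{-1/2} \Bigr).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ramified}, these characters correspond bijectively to the fully
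ramified characters $\phi$ of $Z$. Such a $\phi$ is determined by its restrictions
$\phi_p$ to the Sylow subgroups $Z_p$ of $Z$.

Let $p \in \pi$, and let $P$ be a Sylow $p$-subgroup of $G$. Then
$PZ = P \times O_{p'}(Z)$ and $|P:Z_p| = |G:Z|_p$. By Lemma~\ref{lem:sylow}, $\phi$
is fully ramified in $PZ$. Hence $\phi_p$ is fully ramified in $P$. By
Proposition~\ref{prop:pgroup}, this leaves at most
$|Z_p|\,(1 - |G:Z|_p^{-1/2})$ possibilities for $\phi_p$. For $p \notin \pi$, there
are at most $|Z_p|$ possibilities.
\end{proof}

\begin{example}\label{ex:heisenberg}
For a prime power $q$, let $H(q)$ be the group of upper unitriangular
$3 \times 3$ matrices over $\F_q$. Its centre has order $q$ and index $q^2$, and
$H(q)$ has $q-1$ irreducible characters of degree $q$.

Now let $G = H(q_1) \times \cdots \times H(q_m) \times A$, where $q_1,\ldots,q_m$ are
powers of distinct primes and $A$ is abelian. Set $Z := Z(G)$. Then $G$ has exactly
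$|Z| \prod_i (1 - q_i^{-1})$ irreducible characters of degree $|G:Z|^{1/2}$. So
each factor in Theorem~\ref{thm:count} is best possible.
\end{example}

\begin{rem}
The hypothesis for $p = 2$ in Proposition~\ref{prop:pgroup} is used only when
$G/Z$ is nonabelian of $2$-class $2$. We do not know whether it can be dropped. By
Proposition~\ref{prop:equality}, it always holds for Camina pairs.
\end{rem}

Next we return to the total degree. The following improves on \eqref{eq:total}
as soon as $|Z|^2 > |G:Z|$.

\begin{cor}\label{cor:total}
Let $G$ and $Z$ be as in Proposition~\ref{prop:pgroup}, and suppose that
$|G:Z| = p^{2n}$ for an integer $n$. Then
\begin{align*}
 T(G) &\geq T(G/Z) + (|Z|-1)\,p^n + (p-1)\,(|Z| - p^n), \\
 k(G) &\geq k(G/Z) + (|Z|-1) + (p^2-1)\,(|Z|/p^n - 1).
\end{align*}
\end{cor}

\begin{proof}
Suppose that $\phi \in \Irr(Z)$ is not fully ramified. Then the characters in
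$\Irr(G|\phi)$ have degree at most $p^{n-1}$, and the squares of their degrees add
up to $p^{2n}$. Hence $T(G|\phi) \geq p^{n+1}$ and $|\Irr(G|\phi)| \geq p^2$. By
Proposition~\ref{prop:pgroup}, there are at least $|Z|/p^n - 1$ nontrivial $\phi$
of this kind. Every other nontrivial $\phi$ contributes $p^n$ to $T(G)$ and $1$ to
$k(G)$.
\end{proof}


\section{Camina pairs}\label{sect:camina}

We are ready to answer the question of Lewis.

\begin{thm}\label{thm:camina}
Let $(G,Z)$ be a Camina pair with $Z \subseteq Z(G)$, so that $Z = Z(G)$ and $G$
is a $p$-group for some prime $p$. Then
\[
 |Z|^2 \leq |G:Z|.
\]
If equality holds then $G/Z$ has exponent $p$, and $G$ has nilpotency class at
most $3$. For $p = 2$, equality implies that $G$ has class $2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:equality}, $Z$ is elementary abelian and $\nu(G,Z) = 1$.
So the inequality follows from Proposition~\ref{prop:pgroup}.

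Suppose that equality holds. Since $K(w) = Z$ for all $w \in G \setminus Z$,
Lemma~\ref{lem:exponent} shows that $G/Z$ has exponent $p$. For the same reason,
Proposition~\ref{prop:long} shows that $G/Z$ has $p$-class at most $2$. Hence $G$
has class at most $3$. If $p = 2$ then $G/Z$ has exponent $2$ and is therefore
abelian.
\end{proof}

\begin{example}
(i) Let $1 \leq a \leq n$, and let $G$ be the quotient of $H(p^n)$ by a central
subgroup of order $p^{n-a}$. Then $(G,Z(G))$ is a Camina pair with
$|Z(G)| = p^a$ and $|G:Z(G)| = p^{2n}$. The index of the centre in such a pair is
always a square, by Lemma~\ref{lem:ramified} and
Proposition~\ref{prop:equality}. So Theorem~\ref{thm:camina} determines exactly
which values of $|Z(G)|$ and $|G:Z(G)|$ occur together.

(ii) For every odd $p$, equality also occurs in class $3$, already among the
groups of order $p^6$. Let $\epsilon$ be a nonsquare modulo $p$. Let $R$ be the
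group of order $p^5$ and exponent $p$ generated by $y,u,w$ and central elements
$z_1,z_2$, with
\[
 [w,y] = z_2, \qquad [u,y] = z_1^\epsilon, \qquad [u,w] = 1.
\]
Set $Z := \langle z_1,z_2 \rangle$. The assignment $y \mapsto yw$, $w \mapsto wz_1$,
$u \mapsto uz_2$ defines an automorphism $x$ of $R$ of order $p$ which is trivial
on $Z$. The group $G := R \rtimes \langle x \rangle$ has class $3$, and
$|Z|^2 = p^4 = |G:Z|$.

Let $g \in G \setminus Z$. If $g \in u^iw^jZ$ then $K(g)$ contains
$[g,x] = z_1^jz_2^i$ and $[g,y] = z_1^{\epsilon i}z_2^j$. Otherwise
$g \in x^jy^i\langle u,w \rangle Z$ with $(i,j) \not\equiv (0,0) \pmod p$, and $K(g)$
contains $[w,g] = z_1^jz_2^i$ and $[u,g] = z_1^{\epsilon i}z_2^j$. In both cases
$j^2 - \epsilon i^2$ is not divisible by $p$, so that $K(g) = Z$. Thus $(G,Z)$ is a
Camina pair.
\end{example}

The theorem also restricts Camina pairs whose kernel is not central.

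\begin{cor}\label{cor:general}
Let $(G,N)$ be a Camina pair, and let $P/N$ be a nontrivial Sylow subgroup of
$G/N$. Then $|N:[N,P]|^2 \leq |P:N|$.
\end{cor}

\begin{proof}
We may assume that $[N,P] < N$. Let $\lambda$ be a nontrivial irreducible character
of $N/[N,P]$. Then $\lambda$ is linear, and its stabilizer $G_\lambda$ contains $P$.

Let $\chi \in \Irr(G|\lambda)$ and $x \in G \setminus N$. Since $(G,N)$ is a Camina
pair, $\chi(x)$ is the average of $\chi$ over $xN$. This average is $0$ because
$1_N$ is not a constituent of $\chi_N$. So all characters in $\Irr(G|\lambda)$
vanish outside $N$. By Clifford's theorem their restrictions to $N$ are
proportional. Hence no two of them are orthogonal, and $|\Irr(G|\lambda)| = 1$.

The Clifford correspondence now gives $|\Irr(G_\lambda|\lambda)| = 1$. Applying
Lemma~\ref{lem:sylow} to $G_\lambda/\ker\lambda$ we obtain $|\Irr(P|\lambda)| = 1$.
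Thus every nontrivial irreducible character of the central subgroup $N/[N,P]$ of
$P/[N,P]$ is fully ramified. The result follows from
Proposition~\ref{prop:equality} and Theorem~\ref{thm:camina}.
\end{proof}

\begin{rem}
Let $(G,N)$ be a Camina pair in which $N$ is a minimal normal $p$-subgroup, and
suppose that $G$ has a normal Sylow $p$-subgroup $P > N$. Then $[N,P] = 1$, and
Corollary~\ref{cor:general} gives $|N|^2 \leq |P:N|$.

Lewis \cite{Lewis14} proved this inequality for the Camina pairs studied by Gagola
\cite{Gagola}, in which $G$ is transitive on $N \setminus \{1\}$. We do not need
transitivity. On the other hand, Lewis does not assume that $P$ is normal, and
our corollary does not recover that part of his result.
\end{rem}

We conclude with a reformulation in terms of projective representations. A class
$\alpha$ in the Schur multiplier $\mathrm{H}^2(Q,\C^\times)$ of a group $Q$ is called
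nondegenerate if the twisted group algebra $\C_\alpha Q$ is simple.

\begin{cor}
Let $Q$ be a nontrivial finite group, and let $A$ be a subgroup of
$\mathrm{H}^2(Q,\C^\times)$ all of whose nontrivial elements are nondegenerate. Then
$|A|^2 \leq |Q|$.
\end{cor}

\begin{proof}
We may assume that $A > 1$. A suitable quotient $G$ of a Schur representation group
of $Q$ has a central subgroup $Z$ with $G/Z \cong Q$ such that the standard map
$\phi \mapsto \alpha_\phi$ is an isomorphism from $\Irr(Z)$ onto $A$
(cf.~\cite[Chapter~11]{IsaacsCT}). The simple modules of $\C_{\alpha_\phi}Q$
correspond to the characters in $\Irr(G|\phi)$. Hence $\nu(G,Z) = 1$, and we apply
Proposition~\ref{prop:equality} and Theorem~\ref{thm:camina}.
\end{proof}


\end{document}
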